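\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Specm}{\operatorname{Specm}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\Sk}{\overline{\mathcal{S}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\bk}{\mathbf{k}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{definition}[theorem]{Definition}
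\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Azumaya loci and smooth loci of reduced stated skein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Azumaya locus of the reduced stated skein algebra of a punctured surface, open or closed, at a root of unity of odd order. Apart from three closed surfaces, for which we also give the answer, it is the smooth locus of the spectrum of the center. We deduce exactly which quantum Teichm\"uller representations are irreducible. For unpunctured surfaces of genus at least three, this proves a conjecture of L\^e and Yu at these roots of unity and corrects a statement of Karuo and Korinman.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\textbf{Skein algebras and their Azumaya loci}}

Let $\bS=(\Sigma,\mathcal{P})$ be a \textit{punctured surface}, that is, a compact connected oriented surface with a finite subset meeting every boundary component. As in \cite{Kor}, we call it \textit{open} if $\partial\Sigma\neq\emptyset$ and \textit{closed} otherwise. The closed surface of genus $g$ with $n$ punctures is written $\bS_{g,n}$. We leave aside the monogon, the bigon and the surfaces $\bS_{g,n}$ with $2g-2+n\leq 0$. Thus $\bS$ either admits a triangulation or is $\bS_{g,0}$ with $g\geq 2$.

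Throughout the paper, $\omega$ is a root of unity of odd order $N>1$ and $A=\omega^{-2}$. We study the reduced stated skein algebra $\Sk_{\omega}(\bS)$ of Costantino and L\^e \cite{CL}, which is the Kauffman-bracket skein algebra when $\bS$ is closed. Let $\hX(\bS)$ be the maximal spectrum of its center. A module \textit{has character} $\hat x\in\hX(\bS)$ if the center acts on it by the scalars given by $\hat x$. Our starting point is the following unicity theorem.

\begin{theorem}[Frohman, Kania-Bartoszynska, L\^e \cite{FKL1,FKL2} for closed $\bS$; Korinman \cite{Kor} for open $\bS$]\label{theorem_unicity}
The algebra $\Sk_{\omega}(\bS)$ is a finitely generated domain, finite over its center, of PI-degree $D=N^{3g-3+|\mathcal{P}|+n_{\partial}}$, where $g$ is the genus and $n_\partial$ is the number of boundary components. The points $\hat x$ such that $\Sk_{\omega}(\bS)/\hat x\Sk_{\omega}(\bS)\cong \mathrm{Mat}_D(\C)$ form a dense open subset of $\hX(\bS)$.
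\end{theorem}

This subset is the \textit{Azumaya locus}. Every point of $\hX(\bS)$ is the character of a simple module, and outside the Azumaya locus all simple modules have dimension less than $D$ \cite[Chapter III.1]{BG2}. The \textit{quantum Teichm\"uller representations} are the pull-backs of the simple modules of the balanced Chekhov-Fock algebra by the quantum trace. They have a character and dimension $D$, so they are generically irreducible \cite{FKL1,Kor}.

Theorem \ref{theorem_unicity} does not say which points are generic, and several later works address this question. For $\bS_{g,0}$, Ganev, Jordan and Safronov \cite{GJS} showed that the smooth points, which are the irreducible characters, are Azumaya. L\^e and Yu \cite{LY1} conjectured that there are no others. For $\bS_{g,n}$, the points above the smooth loci of the sliced character varieties are Azumaya by \cite{FKL3}, and Yu \cite{Yu} settled the cases of $\bS_{1,1}$ and $\bS_{0,4}$. Karuo and Korinman \cite{KK2} computed the Azumaya locus for the open surfaces which have either no inner puncture or a boundary component with at least two punctures. Their paper \cite{KK1} on closed surfaces is discussed below.

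\vspace{2mm}
\paragraph{\textbf{Main results}}

We compute the Azumaya locus for all $\bS$. A point of $\hX(\bS)$ is a tuple $\hat x=(\rho,h_p,h_{\partial})$, see Section \ref{sec_prelim}. Here $\rho$ is a twisted $\SL_2(\C)$ local system, framed along the boundary if $\bS$ is open and semi-simple if $\bS$ is closed. There is a scalar $h_\partial$ for each boundary component. For each inner puncture $p$, with peripheral curve $\gamma_p$, there is a scalar $h_p$ such that $T_N(h_p)=\tr\rho(\gamma_p)$, where $T_N(z+z^{-1})=z^N+z^{-N}$.

\begin{definition}
A number $h$ is \textit{critical} if $T_N'(h)=0$, that is, if $T_N(h)=\pm2$ and $h\neq\pm2$. An inner puncture $p$ is \textit{degenerate} at $\hat x$ if $h_p$ is critical and $\rho(\gamma_p)=\pm 1$.
\end{definition}

Suppose that $\bS$ is closed, that $\rho=\lambda\oplus\lambda^{-1}$ is reducible and that no puncture is degenerate. Orient the curves $\gamma_p$ counterclockwise. There is a unique $z_p$ such that $z_p+z_p^{-1}=h_p$ and $z_p^N=\lambda(\gamma_p)$. We set $\zeta(\hat x):=\prod_p z_p$.

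\begin{theorem}\label{theorem1}
If $\bS$ is not one of $\bS_{0,4}$, $\bS_{1,2}$, $\bS_{2,0}$, the Azumaya locus of $\Sk_{\omega}(\bS)$ is the smooth locus of $\hX(\bS)$. Moreover, a point $\hat x=(\rho,h_p,h_\partial)$ is Azumaya if and only if the following condition holds.
\begin{enumerate}
\item For $\bS$ open: no puncture is degenerate.
\item For $\bS_{g,n}$ with $2g-2+n\geq3$: no puncture is degenerate and $\rho$ is irreducible.
\item For $\bS_{0,4}$ and $\bS_{1,2}$: no puncture is degenerate, and either $\rho$ is irreducible or $\zeta(\hat x)=1$.
\item For $\bS_{2,0}$: $\rho$ is not central, that is, its monodromy is not contained in $\{\pm1\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corollary1}
A quantum Teichm\"uller representation is irreducible if and only if its character is a smooth point of $\hX(\bS)$, except for $\bS_{0,4}$ and $\bS_{1,2}$, where the criterion is that of Theorem \ref{theorem1}(3).
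\end{corollary}

We also describe how unicity fails at reducible characters. For $\bS_{g,n}$, write $k:=2g-2+n$, let $q$ be one of $A^{\pm2}$, and set
$$(1+t+\dots+t^{N-1})^k=\sum_m \nu_m t^m,\qquad \mathcal{M}(\hat x):=\{0\leq m\leq k(N-1)\ |\ \zeta(\hat x)=(-1)^kq^{2m+k}\}.$$
The Poincar\'e-Hopf formula gives $\zeta(\hat x)^N=(-1)^k$, so $\mathcal{M}(\hat x)$ is the intersection of $[0,k(N-1)]$ with a residue class modulo $N$. Inverting $q$ or $\lambda$ replaces $m$ by $k(N-1)-m$, which does not change $\nu_m$.

\begin{theorem}\label{theorem2}
Let $n\geq1$ and $k\geq 2$. Let $\hat x\in\hX(\bS_{g,n})$ have no degenerate puncture, with $\rho$ reducible and not central. The isomorphism classes of simple modules with character $\hat x$ are in bijection with $\mathcal{M}(\hat x)$, and the module indexed by $m$ has dimension $N^g\nu_m$.
\end{theorem}

Theorem \ref{theorem1}(2) contradicts \cite[Theorems 1.2 and 1.5(4)]{KK1}, where non-central reducible characters are stated to be Azumaya for every $\bS_{g,0}$, and for generic peripheral traces when $g,n\geq1$. We recover that statement for $\bS_{2,0}$, but it fails for $\bS_{g,0}$ with $g\geq3$. Because of this conflict, Remark \ref{remark_check} gives an elementary counterexample which is independent of the rest of the paper. We do not examine the applications to $3$-manifolds made in \cite{KK1}.

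Several of our tools come from earlier work. We pass from codimension one to the smooth locus as Brown and Goodearl do in \cite{BG1}. The gluing of punctured bigons is taken from \cite{KK2} and is a skein version of a construction of Alekseev \cite{Ale}. Closed surfaces are reached by quantum Hamiltonian reduction, as in \cite{GJS}. The key observation is that, at a reducible character, this reduction produces a $D$-dimensional module with a $\mathbb{Z}$-grading which the skein algebra preserves. It was suggested by the grading of the non-semisimple TQFTs of \cite{BCGP}, which we do not otherwise use.

\vspace{2mm}
\paragraph{\textbf{Plan of the paper}}
Section \ref{sec_prelim} collects the known results that we need. In Section \ref{sec_smooth} we show that smooth points are Azumaya, and in Section \ref{sec_open} we prove the converse for open surfaces. Section \ref{sec_closed} constructs modules for closed surfaces and uses them to exclude degenerate punctures and reducible characters. The last section proves that the graded pieces of these modules are simple and completes the proofs.

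\section{Reduced stated skein algebras and their centers}\label{sec_prelim}

\subsection{The quantum trace and the Chebyshev morphism}

We use the conventions of \cite[Section 2]{Kor} and abbreviate $\Sk_\omega(\bS)$ to $\cA$, with center $\cZ$. This algebra is spanned by tangles whose endpoints lie over the boundary arcs and carry states $\pm$. In a product, the first factor is placed on top. A corner arc at a boundary puncture is \textit{bad}, and vanishes in $\cA$, if it has state $-$ on the boundary arc starting at the puncture and state $+$ on the one ending there. A basis of $\cA$ is given by the simple diagrams without bad arc whose heights and states increase along each boundary arc \cite{Le,CL}.

A strand of a tangle $\mathcal{T}$ passing near a boundary arc can be cut there. Let $\mathcal{T}^i_j$ be the result, where the two new endpoints have consecutive heights, the higher one has state $i$ and the lower one has state $j$. The \textit{cutting arc relation} reads
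\begin{equation}\label{eq_cut}
\mathcal{T}=\delta\sum_{i,j}C^i_j\,\mathcal{T}^i_j,\qquad C^+_-=\omega,\quad C^-_+=-\omega^5,\quad C^+_+=C^-_-=0,
\end{equation}
where $\delta=1$ if the higher endpoint precedes the lower one along the boundary, and $\delta=-A^3$ otherwise. Cutting $\bS$ along an ideal arc and summing over the states on the cut defines an algebra morphism, the \textit{splitting morphism} \cite{Le,CL}. For a boundary component $\partial$, let $\alpha_\partial$ be the union of its corner arcs with all states $+$. Up to a power of $\omega$, it is the product of these arcs.

Let $\Delta$ be a triangulation. A corner $\mathfrak{c}$ of a face, with adjacent edges $e_1,e_2$ and opposite edge $e_3$, defines the linear form $\phi_{\mathfrak c}(\bk)=\frac12(\bk(e_1)+\bk(e_2)-\bk(e_3))$ on integer functions $\bk$ on the edges. Let $K_\Delta$ be the lattice where all $\phi_{\mathfrak c}$ are integers and $\Lambda\subset K_\Delta$ the monoid where they are non-negative. Geometric intersection numbers give a bijection $\Gamma\mapsto\bk_\Gamma$ from simple diagrams to $\Lambda$. Write $\bk_p$ and $\bk_\partial$ for the images of $\gamma_p$ and $\alpha_\partial$. Then $\phi_{\mathfrak c}(\bk_p)$ is $1$ if $\mathfrak c$ is a corner at $p$ and $0$ otherwise, and likewise for $\bk_\partial$.

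The \textit{balanced Chekhov-Fock algebra} $\cZ_\omega(\bS,\Delta)$ has basis $\{Z^{\bk}\}_{\bk\in K_\Delta}$ and product $Z^{\bk}Z^{\mathbf l}=\omega^{-(\bk,\mathbf l)}Z^{\bk+\mathbf l}$, where $(\cdot,\cdot)$ is the Weil-Petersson form.

\begin{theorem}[\cite{BW0,BW1,BW2,CL,FKL1,KQ1,KQ2,Kor}]\label{theorem_known}
\begin{enumerate}
\item The algebra $\cZ_\omega(\bS,\Delta)$ has PI-degree $D$. Its center is spanned by the $Z^{\bk}$ with $\bk$ in $K^0_\Delta:=NK_\Delta+\sum_p\mathbb{Z}\bk_p+\sum_\partial\mathbb{Z}\bk_\partial$.
\item The quantum trace $\Tr_\omega:\cA\to\cZ_\omega(\bS,\Delta)$ is an injective algebra morphism. For a simple diagram $\Gamma$ with all states $+$, $\Tr_\omega(\Gamma)$ is a power of $\omega$ times $Z^{\bk_\Gamma}$, plus terms whose exponents are smaller in the coordinatewise partial order. Also $\Tr_\omega(\gamma_p)=Z^{\bk_p}+Z^{-\bk_p}$ and $\Tr_\omega(\alpha_\partial)=Z^{\bk_\partial}$.
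\item The Chebyshev morphism $j:\Sk_{+1}(\bS)\hookrightarrow\cZ$ sends a closed curve $\gamma$ to $T_N(\gamma)$ and a stated arc to $N$ parallel copies of it. It commutes with splitting morphisms, and the quantum traces intertwine it with $Z^{\bk}\mapsto Z^{N\bk}$.
\item The $\alpha_\partial$ are invertible, and $\cZ$ is generated by the image of $j$, the $\gamma_p$ and the $\alpha_\partial^{\pm1}$.
\end{enumerate}
For $\bS_{g,0}$, the morphism $j$ is still defined and its image is $\cZ$.
\end{theorem}

For $u\neq0$ in $\cA$, let $\mathbf{v}(u)\in K_\Delta$ be the leading exponent of $\Tr_\omega(u)$ in a fixed lexicographic order. Then $\mathbf{v}(uu')=\mathbf{v}(u)+\mathbf{v}(u')$, and elements with distinct valuations are linearly independent. The valuation lies in $K^0_\Delta$ for central elements and in $NK_\Delta$ on the image of $j$.

\subsection{Twisted local systems}\label{sec_classical}

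A \textit{twisted local system} $\rho$ is a flat $\SL_2(\C)$ vector bundle on the unit tangent bundle of $\Sigma\setminus\mathcal{P}$ with monodromy $-1$ around the fibers. We write $\rho(\gamma)$ for the monodromy along the tangent lift of a curve $\gamma$. A spin structure identifies these objects with ordinary local systems, changing the monodromies by signs. A \textit{framing} is a unimodular basis $(v_+^{\mathfrak b},v_-^{\mathfrak b})$ along each boundary arc $\mathfrak b$.

By \cite[Theorem 8.12]{CL} (see also \cite{KQ1}, and \cite{Bul,PS,Bar} for closed surfaces), the stated skein algebra at $\omega=1$ is the coordinate ring of the moduli space of framed twisted local systems. A closed curve $\gamma$ is the function $\tr\rho(\gamma)$. An arc from $\mathfrak b$ to $\mathfrak b'$ with states $i,i'$ is, up to a fixed sign, the function $\det(v_i^{\mathfrak b},v_{i'}^{\mathfrak b'})$ computed by parallel transport along the arc. Splitting morphisms are dual to the gluing of framed local systems, in which $v_\pm$ on one side is identified, up to sign, with $v_\mp$ on the other.

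Set $X(\bS):=\Specm\Sk_{+1}(\bS)$. For open $\bS$, it is the subvariety where the bad arcs vanish, and it is reduced because the quantum trace is injective. The vanishing means that each boundary puncture carries a line, and that $v_-^{\mathfrak b}$ and $v_+^{\mathfrak b}$ span the lines at the initial and final punctures of $\mathfrak b$ respectively. This has two consequences.
\begin{itemize}
\item[(a)] A framing amounts to vectors $v_+^{\mathfrak b}$ such that consecutive ones are not collinear. Hence $X(\bS)\times\SL_2$ is an open subset of the product of $\Hom(\pi_1(\Sigma\setminus\mathcal{P}),\SL_2)$ with a vector space.
\item[(b)] Let $\ell$ be an ideal arc joining boundary punctures. If the lines at its ends are transverse along $\ell$, then $\rho$ is glued from a point of the variety $X$ of the cut surface. Indeed, it suffices to choose the new basis vectors in these two lines.
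\end{itemize}

\subsection{The spectrum of the center}

By Theorem \ref{theorem_known}, $\cZ$ is spanned over the image of $j$ by the monomials in the $\gamma_p$ and $\alpha_\partial$ with exponents in $\{0,\dots,N-1\}$. The forms $\phi_{\mathfrak c}$ show that their valuations are distinct modulo $NK_\Delta$, so these monomials form a basis. We recover the known description
\begin{equation}\label{eq_center}
\hX(\bS)=\{(\rho,h_p,h_\partial)\ |\ \rho\in X(\bS),\ T_N(h_p)=\tr\rho(\gamma_p),\ h_\partial^N=\alpha_\partial(\rho)\}.
\end{equation}

\begin{lemma}\label{lemma_smooth}
Suppose that $\bS$ admits a triangulation, that no puncture is degenerate at $\hat x$, and that $\rho$ is irreducible if $\bS$ is closed. Then $\hat x$ is a smooth point.
\end{lemma}

\begin{proof}
The variety $X(\bS)$ is smooth at $\rho$ and the $h_\partial$ are non-zero. By \eqref{eq_center}, it suffices to show that the differentials of the functions $\tr\rho(\gamma_p)$ with $h_p$ critical are linearly independent. For these punctures $\rho(\gamma_p)\neq\pm1$, so the differential of $\tr:\SL_2\to\C$ is non-zero at $\rho(\gamma_p)$. If $\bS$ is open, we conclude by (a), since loops around the inner punctures are part of a free basis of the fundamental group. If $\bS$ is closed, the tangent space is $\mathrm{H}^1(\Sigma\setminus\mathcal{P};\mathrm{Ad}\rho)$. It surjects onto $\bigoplus_p\mathrm{H}^1(\gamma_p;\mathrm{Ad}\rho)$, because the cokernel embeds in a relative $\mathrm{H}^2$ which is dual to $\mathrm{H}^0(\Sigma\setminus\mathcal{P};\mathrm{Ad}\rho)=0$. Our differentials are pulled back from non-zero forms on distinct summands.
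\end{proof}

\section{Smooth points are Azumaya points}\label{sec_smooth}

In this section we degenerate the skein algebra to a monomial algebra and obtain the following result.

\begin{theorem}\label{theorem_smooth}
Suppose that $\bS$ admits a triangulation. Then $\cA$ is a maximal Cohen-Macaulay $\cZ$-module, and every smooth point of $\hX(\bS)$ is Azumaya.
\end{theorem}

Let $\cA^+\subset\cA$ be the subalgebra spanned by the simple diagrams with all states $+$. The next lemma is due to L\^e and Yu \cite{LY2}; we include a short proof.

\begin{lemma}\label{lemma_localization}
The algebra $\cA$ is obtained from $\cA^+$ by inverting the central elements $\alpha_\partial$.
\end{lemma}

\begin{proof}
The localization contains the inverses of the corner arcs with states $(+,+)$. The skein relations express a stated tangle in the basis without increasing the number of states $-$, so we argue by induction on this number for a basis element $\mathcal{T}$. If it is positive, the lowest endpoint of $\mathcal{T}$ on some boundary arc $\mathfrak b$ has state $-$. Let $\alpha$ be the corner arc at the initial puncture of $\mathfrak b$, oriented away from $\mathfrak b$ and placed below $\mathcal{T}$. Join it to this endpoint and give the state $+$ to its free end. The resulting tangle $\mathcal{T}'$ has fewer states $-$. Since $\alpha_{-+}$ is bad, \eqref{eq_cut} shows that $\mathcal{T}'$ is a non-zero multiple of $\mathcal{T}\alpha_{++}$. (If both ends of $\alpha$ lie on $\mathfrak b$, exchanging their heights only multiplies $\alpha_{++}$ and $\alpha_{-+}$ by powers of $\omega$.)
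\end{proof}

Filter $\cA^+$ by the degree $\sum_e\bk_\Gamma(e)$. By Theorem \ref{theorem_known}(2), $\gr\cA^+$ is the span $\C_\omega[\Lambda]$ of the monomials $Z^{\bk}$, $\bk\in\Lambda$. The monoid $\Lambda$ is the set of lattice points of a pointed rational cone of dimension $d:=\operatorname{rk}K_\Delta$. By Theorem \ref{theorem_known}(3), the images under $j$ of the diagrams with all states $+$ span a central subalgebra of $\cA^+$ whose associated graded algebra is $\C[N\Lambda]$. Choose a homogeneous system of parameters $\theta_1,\dots,\theta_d$ of $\C[N\Lambda]$, lift it to this subalgebra, and let $P$ be the polynomial ring generated by the lifts.

\begin{lemma}\label{lemma_free}
The $P$-module $\cA^+$ is free of finite rank.
\end{lemma}

\begin{proof}
Since $Z^{N\bk}Z^{\mathbf l}=Z^{N\bk+\mathbf l}$, the $\C[N\Lambda]$-module $\C_\omega[\Lambda]$ is isomorphic to the commutative ring $\C[\Lambda]$. This ring is finite over $\C[N\Lambda]$ and Cohen-Macaulay by Hochster's theorem on normal monoids \cite{Hoc}. So it is free over $\C[\theta_1,\dots,\theta_d]$, and a homogeneous basis lifts to a $P$-basis of $\cA^+$.
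\end{proof}

\begin{lemma}\label{lemma_codim}
The complement of the Azumaya locus has codimension at least two.
\end{lemma}

\begin{proof}
We may assume $D>1$. By the Amitsur-Levitzki theorem, the standard polynomial $s_{2D-2}$ is an identity of $\mathrm{Mat}_m(\C)$ exactly when $m<D$. Let $I\subset\cA^+$ and $I_0\subset\C_\omega[\Lambda]$ be the ideals generated by its values. A non-Azumaya point is the character of a non-zero module killed by $I$, so it lies in the support of $\cA^+/I$ over the center of $\cA^+$. This center is finite over $P$, so it suffices to show that the $P$-module $\cA^+/I$ has dimension at most $d-2$. As $s_{2D-2}$ is multilinear, $I_0\subset\gr I$. It is therefore enough to bound the dimension of the $\C[N\Lambda]$-module $\C_\omega[\Lambda]/I_0$.

Let $F$ be a facet of the cone, defined by $\phi_{\mathfrak c}=0$. Then $\Lambda\cap F$ generates the group $\ker\phi_{\mathfrak c}\subset K_\Delta$. Let $\bk_*$ be the element $\bk_p$ or $\bk_\partial$ attached to the vertex of $\mathfrak c$. Since $\phi_{\mathfrak c}(\bk_*)=1$, one has $K_\Delta=\ker\phi_{\mathfrak c}\oplus\mathbb{Z}\bk_*$. Hence $\cZ_\omega(\bS,\Delta)$ is generated by $\C_\omega[\Lambda\cap F]$ and the central elements $Z^{\pm\bk_*}$ and $Z^{-N\bk}$, $\bk\in\Lambda\cap F$. Its PI-degree is $D$, so $s_{2D-2}$ is not an identity of $\C_\omega[\Lambda\cap F]$. Evaluating on monomials, we find $\bk_F\in\Lambda\cap F$ with $Z^{\bk_F}\in I_0$.

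Thus $Z^{N\bk_F}$ kills $\C_\omega[\Lambda]/I_0$. On the toric variety $\Specm\C[N\Lambda]$, this function has no zero on the open orbit or on the codimension one orbit attached to $F$. As $F$ is arbitrary, the support of $\C_\omega[\Lambda]/I_0$ lies in the union of the orbits of codimension at least two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_smooth}]
By Lemma \ref{lemma_free}, $\cA^+$ is maximal Cohen-Macaulay over its center, and this passes to the localization $\cA$. By the Auslander-Buchsbaum formula, $\cA$ is then free of rank $D^2$ near any smooth point. There, $\cA\otimes_{\cZ}\cA^{\mathrm{op}}\to\End_{\cZ}(\cA)$ is a map between free modules of the same rank, and the zeros of its determinant are the non-Azumaya points. They form a hypersurface or the empty set, and Lemma \ref{lemma_codim} excludes a hypersurface.
\end{proof}

We end the section with two lemmas on the eigenvalues of curves.

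\begin{lemma}\label{lemma_spectrum}
Let $c$ be a simple closed curve such that $\phi_{\mathfrak c}(\bk_c)=1$ and $\phi_{\mathfrak c'}(\bk_c)=0$ for two corners $\mathfrak c,\mathfrak c'$ at the same puncture of some triangulation. On the simple module at an Azumaya point, $c$ has characteristic polynomial $(T_N(t)-\tr\rho(c))^{D/N}$.
\end{lemma}

\begin{proof}
The form $\phi_{\mathfrak c}-\phi_{\mathfrak c'}$ is divisible by $N$ on $K^0_\Delta$. So the valuations of $1,c,\dots,c^{N-1}$ are distinct modulo $K^0_\Delta$, and these elements are independent over $\cZ$. The minimal polynomial of $c$ in the division algebra of fractions of $\cA$ is therefore $T_N(t)-j(c)$, and its reduced characteristic polynomial is a power of it. At an Azumaya point, the latter specializes to the characteristic polynomial on the simple module.
\end{proof}

\begin{lemma}\label{lemma_handles}
Let $c_1,\dots,c_s$ be non-separating simple closed curves in pairwise disjoint one-holed tori of $\bS_{g,n}$. Let $E$ be a finite dimensional module having a character with $\rho$ reducible and $\tr\rho(c_l)\neq\pm2$ for all $l$. Then $E$ is the direct sum of $N^s$ joint eigenspaces of the $c_l$, all of the same dimension.
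\end{lemma}

\begin{proof}
The $c_l$ commute, and they are diagonalizable because $T_N(t)-\tr\rho(c_l)$ has simple roots. In Fricke coordinates $(x,y,z)$ on $X(\bS_{1,1})=\C^3$, with $x=\pm\tr\rho(c_l)$, the peripheral trace is $\pm(x^2+y^2+z^2-xyz-2)$. Its only critical point with $x\neq\pm2$ is the origin, which is an irreducible character. So every point of $\hX(\bS_{1,1})$ above the restriction of $\rho$ to one of the tori is smooth, hence Azumaya. The composition factors of $E$ over $\Sk_\omega(\bS_{1,1})^{\otimes s}$ are thus tensor products of $N$-dimensional simple modules. By Lemma \ref{lemma_spectrum}, applied with $\bk_{c_l}=(0,1,1)$, each of the $N^s$ joint eigenvalues occurs once in each factor.
\end{proof}

\section{The punctured bigon and open surfaces}\label{sec_open}

This section proves the converse of Theorem \ref{theorem_smooth} for open surfaces, in the following form.

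\begin{proposition}\label{prop_open}
If $\bS$ is open and some puncture is degenerate at $\hat x$, then $\hat x$ is not Azumaya.
\end{proposition}

Let $\mathbb{D}_r$ be the disc with two boundary arcs $L,R$ and $r$ inner punctures. Orient its two corner arcs $\alpha,\beta$ from $L$ to $R$, and name them so that $\alpha_{-+}$ and $\beta_{+-}$ are bad. In $U:=\Sk_\omega(\mathbb{D}_1)$, let $\gamma$ be the peripheral curve and write
$$(\alpha_{ij})=\begin{pmatrix}a&e\\0&a^{-1}\end{pmatrix},\qquad(\beta_{ij})=\begin{pmatrix}b&0\\f&b^{-1}\end{pmatrix},\qquad K:=ab^{-1}.$$
That $U$ is a quantum group is due to Korinman \cite{Kor2}. We rederive the relations in the form that we need.

\begin{lemma}\label{lemma_U}
For one of the values $q=A^{\pm2}$, the algebra $U$ is presented by $a^{\pm1},b^{\pm1},e,f$ and the relations
$$ab=ba,\quad ae=qea,\quad eb=qbe,\quad fa=qaf,\quad bf=qfb,\quad fe-ef=(q-q^{-1})(K-K^{-1}).$$
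Moreover $\gamma=fe-qK-q^{-1}K^{-1}$ and $\alpha_\partial=ab$. The same holds at $\omega=1$.
\end{lemma}

\begin{proof}
These elements generate $U$ by \cite[Section 3]{Kor}. Triangulate $\mathbb{D}_1$ with two inner edges $e_\alpha,e_\beta$, crossed by $\alpha$ and $\beta$ respectively. In the quantum torus of all integer functions on the edges, set $\mathsf X=Z^{L-R}$, $\mathsf Y=Z^{e_\alpha}$, $\mathsf C=Z^{L+R}$ and $\mathsf H=Z^{e_\alpha+e_\beta}$. Then $\mathsf C$ and $\mathsf H$ are central, and $\mathsf{YX}=q\mathsf{XY}$ with $q^{1/2}=A^{\pm1}$. The quantum trace sends $a,b,\gamma,\alpha_\partial$ to $\mathsf{CY}$, $\mathsf{CHY}^{-1}$, $\mathsf H+\mathsf H^{-1}$, $\mathsf C^2\mathsf H$, and
$$e\mapsto\mathsf X(q^{1/2}\mathsf Y+q^{-1/2}\mathsf Y^{-1}),\qquad f\mapsto(q^{-1/2}\mathsf H\mathsf Y^{-1}+q^{1/2}\mathsf H^{-1}\mathsf Y)\mathsf X^{-1}.$$
The relations follow. The algebra they present is spanned by the monomials $a^ib^{i'}\gamma^le^m$ and $a^ib^{i'}\gamma^lf^{m+1}$ with $l,m\geq0$. These have distinct valuations in $U$, so there is no further relation.
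\end{proof}

The formulas $\alpha_{ij}\mapsto\sum_l\alpha_{il}\otimes\alpha_{lj}$ and $\beta_{ij}\mapsto\sum_l\beta_{il}\otimes\beta_{lj}$ make $U$ a Hopf algebra. Its counit $\epsilon$ sends both matrices to the identity. Its antipode inverts $a$ and $b$, and sends $e$ to $-q^{-1}e$ and $f$ to $-qf$; hence it fixes $\gamma$. The elements $a^{\pm N},b^{\pm N},e^N,f^N,ab$ generate a central Hopf subalgebra $U_0$ containing $T_N(\gamma)$, and the center of $U$ is $U_0[\gamma]$. By Lemma \ref{lemma_smooth} and Theorem \ref{theorem_smooth}, a point at which $\gamma$ is not critical is Azumaya, and its simple module has dimension $N$.

Let $\sigma,\tau\in\C^*$, $\kappa:=\sigma/\tau$ and $h:=-q\kappa-q^{-1}\kappa^{-1}$. If $m=N$, or if $1\leq m<N$ and $\kappa=\pm q^{m-1}$, there is a module $V_m(\sigma,\tau)$ with basis $v_0,\dots,v_{m-1}$ given by
$$av_i=\sigma q^{-i}v_i,\quad bv_i=\tau q^iv_i,\quad fv_i=v_{i+1},\quad ev_i=(h+\kappa q^{1-2i}+\kappa^{-1}q^{2i-1})v_{i-1},$$
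where $v_{-1}=v_m=0$. The curve $\gamma$ acts on it by $h$.

\begin{lemma}\label{lemma_small}
A point of $\hX(\mathbb{D}_1)$ at which the puncture is degenerate is the character of a module $M$ with $0<\dim M<N$.
\end{lemma}

\begin{proof}
Write $h_p=-\eta(q^m+q^{-m})$ with $\eta=\pm1$ and $1\leq m<N$. The parallel transports along $\alpha$ and $\beta$ agree up to sign, so $e(\rho)=f(\rho)=0$ and $K(\rho)=\pm1$. From $-2K(\rho)=\gamma(\rho)=T_N(h_p)=-2\eta$ we get $K(\rho)=\eta$. Take $M=V_m(\sigma,\tau)$ with $\sigma^N=a(\rho)$ and $\tau=\eta q^{1-m}\sigma$. Since $N$ is odd, the root $\sigma$ can be chosen so that $\sigma\tau=h_\partial$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_open}]
Let $p$ be degenerate. The surface is not the once-punctured monogon, where (a) forces $\rho(\gamma_p)\neq\pm1$, and the case of $\mathbb{D}_1$ is Lemma \ref{lemma_small}. In the other cases, choose an ideal arc $\ell$ which, with a boundary arc $\mathfrak b\subset\partial$, bounds a copy of $\mathbb{D}_1$ containing $p$. The other piece $\bS'$ admits a triangulation and has PI-degree $D/N$. The lines at the ends of $\mathfrak b$ are transverse along $\mathfrak b$, hence also along $\ell$ because $\rho(\gamma_p)=\pm1$. By (b), $\rho$ is glued from points $\rho'\in X(\bS')$ and $\rho''\in X(\mathbb{D}_1)$.

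The splitting morphism commutes with $j$, preserves the peripheral curves and the other boundary elements, and sends $\alpha_\partial$ to $\alpha_\partial\otimes ab$, as one sees on quantum traces. So $\rho'$ and $\rho''$ have lifts $\hat x'$ and $\hat x''$ whose tensor product induces $\hat x$. Take a simple module $W'$ with character $\hat x'$, and $M$ with character $\hat x''$ as in Lemma \ref{lemma_small}. Then $W'\otimes M$ is a non-zero module with character $\hat x$ and dimension less than $D$.
\end{proof}

\section{Representations for closed surfaces}\label{sec_closed}

From now on $\bS=\bS_{g,n}$ with $k=2g-2+n\geq2$, so that $D=N^{g+k-1}$. We prove the following statement.

\begin{proposition}\label{prop_closed}
A point $\hat x\in\hX(\bS)$ is not Azumaya in each of the following cases:
\begin{enumerate}
\item some puncture is degenerate;
\item no puncture is degenerate, $\rho$ is reducible, and either $k\geq3$ or $\zeta(\hat x)\neq1$.
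\end{enumerate}
\end{proposition}

\subsection{Modules of invariants}

Let $\bS^\bullet=\bS^\bullet_{g,n}$ be obtained from $\bS$ by removing a disc and putting two punctures on the new boundary. Its PI-degree is $N^{3g+n}$. A collar of the boundary is a copy of $\mathbb{D}_1$, whence a morphism $\mu:U\to\Sk_\omega(\bS^\bullet)$. When such a surface is cut into a left piece and a right piece, the splitting morphism intertwines $\mu$ with the coproduct of $U$. For a $\Sk_\omega(\bS^\bullet)$-module $W$, set
$$W^U:=\{w\in W\ |\ \mu(u)w=\epsilon(u)w\text{ for all }u\in U\},\qquad J:=\mu(\ker\epsilon).$$

\begin{lemma}\label{lemma_slide}
Two links in $\bS^\bullet$ which are isotopic in $\bS$ are equal modulo the left ideal generated by $J$. Consequently, the action of links makes $W^U$ an $\cA$-module.
\end{lemma}

\begin{proof}
It suffices to treat a slide across the removed disc. It replaces a strand running from $L$ to $R$ along $\alpha$ by one running along $\beta$, and we may assume that this strand lies below the rest of the link. Apply \eqref{eq_cut} at $L$ and at $R$. For either route, the higher endpoint comes first on one of these boundary arcs and last on the other, so the two factors $\delta$ have product $-A^3$. The difference of the two links is therefore
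$$-A^3\sum C^i_jC^{i'}_{j'}\,\mathcal{T}_{ii'}\,(\alpha_{jj'}-\beta_{jj'}),$$
where $\mathcal{T}$ is the remaining tangle. Since $\alpha_{jj'}-\beta_{jj'}\in J$, the first claim follows. Links can be pushed off the collar, so they commute with $\mu(U)$ and preserve $W^U$.
\end{proof}

Let $\cR\cong\Hom(\pi_1(\Sigma\setminus\mathcal{P}),\SL_2)$ be the variety of twisted local systems on $\bS$ with a unimodular basis $(v_+,v_-)$ along $L$, and let $\widehat{\cR}:=\cR\times_{X(\bS)}\hX(\bS)$. A point $\hat\rho\in\widehat{\cR}$ defines a point $\hat\rho^\bullet\in\hX(\bS^\bullet)$ as follows. Restrict $\rho$, keep the $h_p$, and frame $R$ so that $(\alpha_{ij})$ is the identity matrix. The boundary curve $\gamma$ has monodromy $-1$, so $(\beta_{ij})$ is diagonal, and $-2=-K-K^{-1}$ shows that it is the identity too. Finally set $h_\partial=1$. If $W$ has character $\hat\rho^\bullet$, then $U_0$ acts on $W$ by $\epsilon$, and the character of $W^U$ is the image of $\hat\rho$ in $\hX(\bS)$.

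\begin{notations}\label{notations_cut}
Choose non-separating simple closed curves $c_1,\dots,c_g$ in pairwise disjoint one-holed tori of $\bS^\bullet$. Their complement is a copy of $\mathbb{D}_r$ with $r=2g+n$. Its inner punctures are those of $\bS$ and the two sides of each $c_l$. Order them arbitrarily, and cut $\mathbb{D}_r$ accordingly into $r$ copies of $\mathbb{D}_1$ along ideal arcs $\ell_1,\dots,\ell_{r-1}$ joining the two boundary punctures.

The \textit{degree} of a stated tangle is half the sum of its states on $L$ minus half the sum of its states on $R$. This defines $\mathbb{Z}$-gradings on $\Sk_\omega(\bS^\bullet)$ and $\Sk_\omega(\mathbb{D}_r)$, preserved by $\mu$ and by splitting along the $\ell_i$. Links, $a$ and $b$ have degree $0$, while $e$ and $f$ have degrees $1$ and $-1$.

A point of $\hX(\bS^\bullet)$ is \textit{diagonal} if its local system is a sum $\lambda\oplus\lambda^{-1}$ whose two summands give the lines at the two boundary punctures. We call $\hat\rho\in\widehat{\cR}$ diagonal if $\hat\rho^\bullet$ is.
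\end{notations}

The next lemma holds for all $g$ and $n$ with $r\geq 1$.

\begin{lemma}\label{lemma_decomposition}
Let $\hat y\in\hX(\bS^\bullet)$. Suppose that no $h_p$ is critical, that $\tr\rho(c_l)\neq\pm2$ for all $l$, and that the two boundary lines are transverse along each $\ell_i$. Then $\hat y$ is Azumaya. Over $\Sk_\omega(\mathbb{D}_r)$, its simple module $W$ is a direct sum of $N^g$ modules $V_1\otimes\dots\otimes V_r$, each contained in a joint eigenspace of the $c_l$. Here the $V_i$ are simple $U$-modules on which $\gamma$ is not critical, and their local systems are the restrictions of $\rho$ to the pieces. If $\hat y$ is diagonal, all these modules and the decomposition can be chosen graded.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma_smooth} and Theorem \ref{theorem_smooth}, $\hat y$ is Azumaya, so $\dim W=N^{g+r}$. The $c_l$ are diagonalizable and commute with the image of $\Sk_\omega(\mathbb{D}_r)$. Each joint eigenspace is a $\Sk_\omega(\mathbb{D}_r)$-module having a character without critical value, hence an Azumaya character. By (b), this character is induced by $r$ points of $\hX(\mathbb{D}_1)$. The tensor product of their simple modules has this character and dimension $N^r$, so the eigenspace is a sum of copies of it.

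At a diagonal point, a stated arc of non-zero degree is the determinant of two vectors in the same summand, so it vanishes. The maximal ideals of the centers that occur above are therefore homogeneous, and the corresponding matrix algebras are graded. A $\mathbb{Z}$-grading of a matrix algebra comes from a grading of its simple module, and every graded module is a sum of shifts of that one.
\end{proof}

\begin{lemma}\label{lemma_multiplicity}
Let $V$ be a simple $U$-module on which $\gamma$ acts by a non-critical scalar $h$. Let $Q$ be a finite dimensional $U$-module such that $U_0$ acts on $Q$ by scalars and on $V\otimes Q$ by $\epsilon$. Then $(V\otimes Q)^U\cong\Hom_U(V^*,Q)$, one has $T_N(\gamma)=T_N(h)$ on $Q$, and $N\dim(V\otimes Q)^U$ is the algebraic multiplicity of $h$ as an eigenvalue of $\gamma$ on $Q$.
\end{lemma}

\begin{proof}
The isomorphism is the usual adjunction. The characters of $U_0$ on $V^*$ and on $Q$ are both inverse to its character on $V$, so they agree. As the antipode fixes $\gamma$, this curve acts on $V^*$ by $h$. Now $h$ is a simple root of $T_N(t)-T_N(h)$, so the generalized $h$-eigenspace in $Q$ is an eigenspace. It has the same Azumaya character as $V^*$, so it is a sum of copies of $V^*$.
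\end{proof}

\subsection{Degenerate punctures}

\begin{proof}[Proof of Proposition \ref{prop_closed}(1)]
Let $p$ be degenerate. The non-Azumaya locus is closed, so we may perturb $\hat x$ while keeping $\rho(\gamma_p)$ and $h_p$ fixed. We claim that we can arrange that the $c_l$ and the $\gamma_{p'}$, $p'\neq p$, all have trace different from $\pm2$.

If $n\geq2$, the representations with the given value at $\gamma_p$ form a copy of $\SL_2^k$ on which these traces are not constant, and the claim follows. If $n=1$, let $B,B'$ be the monodromies of standard generators of one of the $g$ tori. If one of $B,B',BB',BB'^{-1}$ has trace different from $\pm2$, take the corresponding curve as $c_l$. Otherwise, change signs so that $\tr B=\tr B'=2$. The identity $\tr BB'+\tr BB'^{-1}=4$ gives $\tr BB'=2$, so $B=\exp(s\xi)$ and $B'=\exp(s'\xi)$ for a common nilpotent $\xi\in\mathfrak{sl}_2$. Perturbing $\xi$ and $s$ makes $\tr B\neq\pm2$ and does not change the commutator. This proves the claim.

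Put $p$ first in Notations \ref{notations_cut}, and lift $\hat x$ to $\hat\rho\in\widehat{\cR}$. Once $v_-$ is fixed, transversality along all the $\ell_i$ excludes only finitely many directions for $v_+$, so we may assume that it holds. The arc $\ell_1$ cuts $\bS^\bullet$ into $\mathbb{D}_1$ and $\bS^\bullet_{g,n-1}$. As in the proof of Proposition \ref{prop_open}, we obtain a module $W=M\otimes W'$ with character $\hat\rho^\bullet$, where $M$ has dimension $m$ with $0<m<N$ and $W'$ is simple. By Lemma \ref{lemma_decomposition}, $W'$ is a sum of $N^g$ modules $V_1\otimes Q$ with $Q=V_2\otimes\dots\otimes V_{k+1}$.

Since $\rho(\gamma_p)=\pm1$, the element $T_N(\gamma)$ acts on $M\otimes V_1$ and on $V_1$ by the same scalar up to sign, and this scalar is not $\pm2$. So $M\otimes V_1$ is a direct sum of $m$ simple modules on which $\gamma$ is not critical. Next, $Q$ is the simple module at an Azumaya point of $\mathbb{D}_k$. Triangulate $\mathbb{D}_k$ by gluing $k\geq2$ copies of the triangulation of $\mathbb{D}_1$. At a boundary puncture, the boundary curve has corner coordinate $0$ in the first face and $1$ in the second. By Lemma \ref{lemma_spectrum}, each of its $N$ eigenvalues on $Q$ has multiplicity $N^{k-1}$. Lemma \ref{lemma_multiplicity} now gives
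$$\dim W^U=N^g\cdot m\cdot N^{k-2}=\frac mN D.$$
Thus $W^U$ is a non-zero module with character $\hat x$ and dimension less than $D$.
\end{proof}

\subsection{Reducible characters}

Let $\hat x$ be reducible and without degenerate puncture, so that no $h_p$ is critical. Lift it to a diagonal point $\hat\rho$, and let $W$ be the simple module at $\hat\rho^\bullet$. As in Lemma \ref{lemma_decomposition}, $W$ is graded. Then $W^U$ is graded too, and its homogeneous pieces are $\cA$-submodules because links have degree zero.

Call $\hat\rho$ \textit{generic} if $\lambda(c_l)\neq\pm1$ for all $l$ and, when $g=0$, if $\lambda(\gamma_p)\neq\pm1$ for some $p$. Every $\hat\rho$ as above is a limit of generic points with the same $\zeta$. Indeed, one can vary the $\lambda(c_l)$ freely and, when $g=0$, multiply two of the $z_p$ by inverse factors.

\begin{lemma}\label{lemma_graded}
If $\hat\rho$ is generic, the non-zero homogeneous pieces of $W^U$ are indexed by $m\in\mathcal{M}(\hat x)$ and have dimensions $N^g\nu_m$. In particular $\dim W^U=D$.
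\end{lemma}

\begin{proof}
Order the punctures of $\mathbb{D}_r$ so that the first one has trace different from $\pm2$. At a diagonal point the boundary lines are transverse along every arc, so Lemma \ref{lemma_decomposition} applies. Consider one of its summands $V_1\otimes Q$, where $Q=V_2\otimes\dots\otimes V_r$ and $r=k+2$.

A graded simple $U$-module of dimension $N$ is generated under $f$ by a common eigenvector of $a,b$ of top degree. It is thus some $V_N(\sigma,\tau)$, the kernel of $e$ is its top line, and its graded dimension is a shift of $\Phi:=1+t^{-1}+\dots+t^{1-N}$. Let $\kappa_i$ be the eigenvalue of $K$ on the top line of $V_i$ and set $z_i:=-q\kappa_i$, so that $\gamma$ acts on $V_i$ by $z_i+z_i^{-1}$.

We first show that $\prod_iz_i=\zeta(\hat x)$. On the diagonal points of $X(\mathbb{D}_1)$, the function $K=a/b$ is, up to a fixed sign, the monodromy along $\alpha\beta^{-1}$ of the summand containing $v_+^L$. The relation $\gamma=-K-K^{-1}$ shows that the sign is $-$. So, after exchanging $\lambda$ and $\lambda^{-1}$ if necessary, $z_i^N$ is the counterclockwise monodromy of $\lambda$ around the $i$-th puncture for every $i$. At a puncture $p$ of $\bS$, this gives $z_i=z_p$. At the two sides $i,i'$ of a curve $c_l$, one has $z_i+z_i^{-1}=z_{i'}+z_{i'}^{-1}$ and $z_i^N=z_{i'}^{-N}\neq\pm1$, so $z_iz_{i'}=1$. The formula follows.

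On $Q$ one has $T_N(\gamma)\neq\pm2$, so $Q$ is a direct sum of graded simple modules of dimension $N$. Normalize its top degree to be $0$. Its graded dimension is $\Phi^{k+1}$, so exactly $\nu_m$ of the summands have their top line in degree $-m$. On these lines $K$ acts by $\kappa_2\cdots\kappa_rq^{-2m}$, and on the top line of $V_1^*$ it acts by $\kappa_1^{-1}q^{-2}$. A summand is isomorphic to $V_1^*$ if and only if these two numbers agree, since the characters of $U_0$ agree and the top eigenvalue of $K$ determines $\gamma$. This condition reads $\prod_iz_i=(-1)^kq^{2m+k}$. By Lemma \ref{lemma_multiplicity}, the graded dimension of $(V_1\otimes Q)^U$ is a shift of $\sum_{m\in\mathcal{M}(\hat x)}\nu_mt^{-m}$. Its total dimension is $N^{k-1}$, because $\Phi$ vanishes at the non-trivial $N$-th roots of unity.

It remains to compare the $N^g$ shifts. By Lemma \ref{lemma_handles}, applied to each homogeneous piece, the $N^g$ joint eigenspaces of the $c_l$ in $W^U$ have the same graded dimension. In particular they are all non-zero, so each of them is the space of invariants of exactly one summand. Hence the shifts are equal.
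\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_closed}(2)]
The non-Azumaya locus is closed, so we may assume that $\hat\rho$ is generic. If $k\geq3$, the interval $[0,k(N-1)]$ contains at least $2N$ integers, so $|\mathcal{M}(\hat x)|\geq2$. If $k=2$, the only residue class meeting $[0,2N-2]$ just once is that of $N-1$, and it corresponds to $\zeta(\hat x)=1$. In both cases, Lemma \ref{lemma_graded} provides a non-zero module with character $\hat x$ and dimension less than $D$.
\end{proof}

For instance, when $\bS=\bS_{3,0}$ and $N=3$, the module $W^U$ of dimension $729$ splits into pieces of dimensions $108$, $513$ and $108$.

\begin{remark}\label{remark_check}
The case $m=0$ can be checked by hand with an oriented state sum, in the spirit of \cite{Tur,QR}. Let $\bS=\bS_{g,0}$ with $N$ dividing $g-1$. A vector field with a single zero defines rotation numbers of curves modulo $2g-2$, and $(-A^2)^{2g-2}=1$. Consider the quantum torus with basis $Y^u$, $u\in\mathrm{H}_1(\Sigma;\mathbb{Z})$, and product $Y^uY^{u'}=A^{u\cdot u'}Y^{u+u'}$. Send a diagram $\Gamma$ without crossings to the sum over its orientations
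$$\varphi(\Gamma):=\sum_{\vec\Gamma}(-A^2)^{\mathrm{rot}(\vec\Gamma)}Y^{[\vec\Gamma]}.$$
A trivial loop gives $-A^2-A^{-2}$, so $\varphi$ is a linear map on $\cA$. To compute $\varphi(\Gamma\Gamma')$, group the oriented resolutions by the orientation that they induce on the edges of $\Gamma\cup\Gamma'$. At a crossing where both strands keep their direction, one resolution is compatible, and its weight is $A^{\pm1}$ according to the sign of the crossing. At any other crossing, $\Gamma$ has a sink or a source, both resolutions are compatible, and their rotation numbers differ by $\pm1$, with opposite signs for sinks and sources. For one of these two types, the total weight is a multiple of $A+A^{-1}(-A^2)=0$. Sinks and sources alternate along $\Gamma$, so only true orientations of $\Gamma$ and $\Gamma'$ survive, and $\varphi(\Gamma\Gamma')=\varphi(\Gamma)\varphi(\Gamma')$.

The simple modules of this quantum torus have dimension $N^g<N^{3g-3}$. Since $\varphi(T_N(c))=\pm(Y^{N[c]}+Y^{-N[c]})$ for a simple closed curve $c$, their pull-backs have reducible characters, generically not central. These characters are therefore not Azumaya.
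\end{remark}

\section{Simple modules at reducible characters}

\subsection{The image of the skein algebra}

In this subsection $n\geq1$ and $k\geq2$.

\begin{proposition}\label{prop_simple}
Let $\hat x$ be reducible and without degenerate puncture, let $\hat\rho_0$ be a diagonal lift, and let $W$ be the simple module at $\hat\rho_0^\bullet$. Then $W^U=\bigoplus_{m\in\mathcal{M}(\hat x)}S_m$, where the $S_m$ are the homogeneous pieces and $\dim S_m=N^g\nu_m$. If $\rho$ is not central or if $|\mathcal{M}(\hat x)|=1$, the $S_m$ are simple and pairwise non-isomorphic, and every simple module with character $\hat x$ is one of them.
\end{proposition}

Let $X'\subset\hX(\bS)$ and $\cR'\subset\widehat{\cR}$ be the affine open sets where no $h_p$ is critical. The variety $\cR'$ is \'etale over $\cR\cong\SL_2^{k+1}$, hence smooth. The map $\pi:\cR'\to X'$ is the quotient by $G:=\mathrm{PSL}_2(\C)$, and it restricts to a principal bundle $\cR'_{irr}\to X'_{irr}$ between the irreducible loci. The reducible loci have codimension $k\geq2$ in $\cR'$ and $2k-1\geq2$ in $X'$. For $\hat\rho\in\cR'$ the point $\hat\rho^\bullet$ is Azumaya, and we write $W_{\hat\rho}$ for its simple module.

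The grading defines an action of $\C^*$ on $\Sk_\omega(\bS^\bullet)$. The map $\hat\rho\mapsto\hat\rho^\bullet$ is equivariant if $\C^*$ acts on $\cR'$ through a suitable surjection onto the diagonal torus $\mathsf T\subset G$, which rescales the basis $(v_+,v_-)$.

\begin{lemma}\label{lemma_constant}
There is a $\mathsf T$-stable Zariski open set $\Omega\subset\cR'$, containing all the diagonal points of $\cR'$, on which $\dim W_{\hat\rho}^U=D$.
\end{lemma}

\begin{proof}
Put a puncture $p$ of $\bS$ first in Notations \ref{notations_cut}. Near a diagonal point, the boundary lines are transverse along $\ell_1$. So $W_{\hat\rho}=V\otimes W'$, where $V$ and $W'$ are the simple modules at Azumaya points of $\mathbb{D}_1$ and $\bS^\bullet_{g,n-1}$, and locally these points can be chosen continuously in $\hat\rho$. By Lemma \ref{lemma_multiplicity}, $N\dim W^U_{\hat\rho}$ is the multiplicity of $h_p$ as an eigenvalue of $\mu(\gamma)$ on $W'$. The characteristic polynomial varies continuously, and its roots are roots of $T_N(t)-T_N(h_p)$, of which $h_p$ is a simple root. So the multiplicity is constant on an analytic neighborhood. This neighborhood contains generic diagonal points, so the dimension there is $D$ by Lemma \ref{lemma_graded}. The function $\dim W^U_{\hat\rho}$ is $\mathsf T$-invariant and upper semi-continuous in the Zariski topology, so we can take for $\Omega$ the interior of the set where it equals $D$.
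\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_simple}]
Let $\mathcal{B}$ be the pull-back of $\Sk_\omega(\bS^\bullet)$ to $\Omega$, a bundle of algebras with fibers $\End(W_{\hat\rho})$. The quotient $\mathcal{B}/\mathcal{B}J$ has fibers $\Hom(W_{\hat\rho}^U,W_{\hat\rho})$ of constant dimension, so it is a vector bundle. The subsheaf $\mathcal{N}$ killed by left multiplication by $J$ is the kernel of a map of constant rank. It is therefore a $\C^*$-equivariant bundle of algebras with fibers $\End(W_{\hat\rho}^U)$. Along the diagonal points, $\C^*$ acts on the fibers through a continuous family of one-parameter subgroups of $\mathrm{PGL}_D$, whose conjugacy class is locally constant. So the first claim follows from Lemma \ref{lemma_graded}.

By Lemma \ref{lemma_slide}, the action of links defines a $\C^*$-equivariant morphism $\pi^*\cA\to\mathcal{N}$ on $\Omega$. The points of $X'_{irr}$ are Azumaya by Lemma \ref{lemma_smooth} and Theorem \ref{theorem_smooth}, and $W^U_{\hat\rho}$ has dimension $D$. So this morphism is an isomorphism on $\Omega\cap\cR'_{irr}$. Let $\mathcal{E}$ be the push-forward to $\cR'$ of the restriction of $\pi^*\cA$ to $\cR'_{irr}$. It is a $G$-equivariant quasi-coherent sheaf, and $\mathcal{E}|_\Omega=\mathcal{N}$ by Hartogs' theorem, compatibly with the actions of $\C^*$. Moreover
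$$\mathrm{H}^0(\cR',\mathcal{E})^G=\mathrm{H}^0(X'_{irr},\cA)=\mathrm{H}^0(X',\cA),$$
where the second equality holds because $\cA$ is maximal Cohen-Macaulay (Theorem \ref{theorem_smooth}).

The orbit of $\hat\rho_0$ is closed in the affine variety $\cR'$ and $G$ is reductive. So the invariant sections of $\mathcal{E}$ surject onto the vectors of its fiber at $\hat\rho_0$ which are fixed by the stabilizer $G_0$. In other words, the image of $\cA$ in $\End(W^U)$ is $\End(W^U)^{G_0}$. If $\rho$ is not central, then $G_0=\mathsf T$ and this image is $\prod_m\End(S_m)$. If $\rho$ is central and $|\mathcal{M}(\hat x)|=1$, then $\mathsf T$ acts trivially on the fiber, hence so does $G_0=G$, and the image is $\End(W^U)$. In both cases the $S_m$ are simple and pairwise non-isomorphic.

Finally, let $u\in\cA$ act by zero on $W^U$. Since $X'$ is normal, the coefficients of the reduced characteristic polynomial of $u$ are regular on $X'$. They compute the characteristic polynomial of $u$ on $W_{\hat\rho}^U$ at the irreducible points of $\Omega$, hence at all points of $\Omega$. So this polynomial specializes to $t^D$ at $\hat x$, and $u^D=0$ in $\cA/\hat x\cA$ by the Cayley-Hamilton theorem. The annihilator of $W^U$ in $\cA/\hat x\cA$ is thus a nil ideal, and it kills every simple module.
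\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{theorem1} and \ref{theorem2} and of Corollary \ref{corollary1}]
Theorem \ref{theorem2} is contained in Proposition \ref{prop_simple}.

Suppose that $\bS$ is open, or closed with $k\geq3$ and $n\geq1$. The condition in (1) or (2) implies smoothness by Lemma \ref{lemma_smooth}. Smooth points are Azumaya by Theorem \ref{theorem_smooth}, and Azumaya points satisfy the condition by Propositions \ref{prop_open} and \ref{prop_closed}. So the three properties are equivalent. For $\bS_{g,0}$, the smooth points are the irreducible characters, and they are Azumaya by \cite{GJS} (see also \cite{FKL3}). When $g\geq3$, the other points are excluded by Proposition \ref{prop_closed}. The skein algebra of $\bS_{0,3}$ is a polynomial ring, and the Azumaya locus of $\bS_{1,1}$ is the smooth locus by \cite{Yu}. This proves the first assertion, (1) and (2).

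In (3), necessity is Proposition \ref{prop_closed}. For irreducible $\rho$, sufficiency follows from Lemma \ref{lemma_smooth} and Theorem \ref{theorem_smooth}. For reducible $\rho$ with $\zeta(\hat x)=1$, one has $\mathcal{M}(\hat x)=\{N-1\}$, and Proposition \ref{prop_simple} gives a simple module of dimension $D$.

In (4), the central characters are known not to be Azumaya. Indeed, the Witten-Reshetikhin-Turaev representation has a central $\rho$ as its character \cite{BW4} and has dimension less than $N^3$, and the automorphisms given by $\mathrm{H}^1(\Sigma;\mathbb{Z}/2\mathbb{Z})$ permute the central characters transitively. Now let $\rho=\lambda\oplus\lambda^{-1}$ be non-central, and let $E$ be a simple module with this character. Choose a non-separating simple closed curve $c$ with $\lambda(c)\neq\pm1$. By Lemma \ref{lemma_handles}, $c$ has $N$ non-zero eigenspaces in $E$. Each of them is a module over the skein algebra of the complement $\bS_{1,2}$ of $c$. Its character is reducible, has no critical value, and satisfies $\zeta=1$, since the two sides of $c$ give inverse numbers $z_p$. By (3), each eigenspace has dimension at least $N^2$. Hence $\dim E\geq N^3=D$ and the character is Azumaya.

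Corollary \ref{corollary1} follows, because a module of dimension $D$ with character $\hat x$ is simple if and only if $\hat x$ is Azumaya.
\end{proof}

\end{document}
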